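\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\tO}{\widetilde\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{A short proof of the perturbation theorems for non-autonomous systems with nested invariant cones}
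\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhou's theorems on small $C^1$
perturbations of skew-product semiflows with nested invariant cones. These are
the trichotomy for differences of trajectories and, in codimension one, the
almost $1$-covering property of minimal sets and the bound of two minimal sets
in an $\omega$-limit set. The known proof quotes Tere\v{s}\v{c}\'ak's
exponential separation theorem and then estimates the projections onto the
resulting invariant bundles. We neither quote that theorem nor construct the
bundles. We regard the difference operators as a single compact set and show
that their products, taken in any order, drive directions towards a compact
subset of each cone. The perturbed cones are angular neighborhoods of these
compact sets. The argument also removes several of the original hypotheses.
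\end{abstract}

\tableofcontents

\section{Introduction}

Many evolution equations have simple long-time behavior because the difference
of two solutions cannot become more oscillatory as time passes. The zero number
for scalar parabolic equations \cite{Ma} and the number of sign changes for
tridiagonal systems \cite{Sm} are the standard instances. In geometric terms,
differences of solutions respect a family of nested invariant cones (NIC)
\[
\{0\}=C_0\subset C_1\subset C_2\subset\cdots
\]
of finite, increasing ranks. A small nonlocal term in the equation usually
destroys this invariance, and one asks whether its dynamical consequences
survive.

Tere\v{s}\v{c}\'ak \cite{Te} showed that they do for autonomous and
time-periodic systems. For scalar parabolic equations with almost periodic
forcing, Shen and Yi \cite{SY1,SY2} proved that minimal sets are almost
$1$-covers of the base and that an $\omega$-limit set contains at most two of
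them. Zhou \cite{Zh} derived these conclusions for all small $C^1$
perturbations of an abstract NIC system, from a trichotomy for the difference
of two perturbed trajectories.

The proof in \cite{Zh} imports three results from the thesis \cite{Te}. They
give exponential separation for a cone of finite rank, the nesting of the
separating bundles, and contraction on a bundle of high codimension. Nine lemmas
then build cones from the bundle projections and transport them along shadowing
orbits. Eight more lemmas treat the codimension-one case. We know of no other
proof. Among recent related papers, Feng \cite{Fe} takes an exponential
separation as given and proves that it persists, and Cheng, Zhang and Zhou
\cite{CZZ} describe the Birkhoff center of NIC systems.

\vskip 3mm
\textbf{Our contribution is a shorter proof of all the abstract results of
\cite{Zh}.} It uses nothing from \cite{Te} or \cite{Zh} as a black box. Apart
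from elementary facts, it needs only Zorn's lemma, Baire's theorem, and Fort's
theorem on points of continuity. There are three simplifications.

First, we discard the base dynamics from the linear problem. The cones do not
depend on the base point, so the difference operators form a compact set
$\Sigma$ whose products preserve the cones \emph{in any order}. A perturbed
difference, sampled in time, satisfies
$\|u_{n+1}-A_nu_n\|\le\epsilon\|u_n\|$ for some $A_n\in\Sigma$. No relation
between consecutive $A_n$ is required, so there is nothing to shadow.

Second, we replace the invariant bundles of each cone $C$ by two fixed sets: a
closed set $R$ with $R\cap C=\{0\}$, and a compact set $D\subset C$ of unit
vectors that attracts all directions away from $R$. The three lemmas of
Section~\ref{sec:proof} construct these sets from scratch. The perturbed cones
are neighborhoods of the attracting sets. Their nesting is automatic, and both
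the contraction estimate and transversality reduce to the positivity of a
continuous function on a compact set.

Third, the codimension-one theorems need no auxiliary lemmas. One relation on a
minimal set gives the almost $1$-covering property, and one fibre suffices to
exclude three minimal sets.

Section~\ref{sec:main} lists the assumptions and results, and
Section~\ref{sec:deduce} deduces the results from Proposition~\ref{prop}.
Section~\ref{sec:discussion} records which ideas come from earlier work.
Proposition~\ref{prop} is proved in Section~\ref{sec:proof}.

\section{Preliminaries and Main Results}\label{sec:main}

\subsection{Basic definitions}

Let $X$ be a real Banach space with unit sphere $S$. The \emph{direction} of
$x\ne0$ is $\hat x=x/\|x\|$. Directions satisfy
\begin{equation}\label{angle}
\|\hat x-\hat y\|\le 2\|x-y\|/\|y\|.
\end{equation}
A \emph{$k$-cone} is a closed subset of $X$, stable under multiplication by real
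scalars, that contains a subspace of dimension $k$ and meets some subspace of
codimension $k$ only at $0$.

We fix a minimal flow $(\theta,t)\mapsto\theta\cdot t$ on a compact metric space
$\Theta$ and give $X\times\Theta$ the sum metric. The fibre of
$E\subset X\times\Theta$ is $E(\theta)=\{x:(x,\theta)\in E\}$. A
\emph{skew-product semiflow} is a continuous semiflow of the form
$\Lambda_t(x,\theta)=(\phi(t,x,\theta),\theta\cdot t)$. A set $E$ is
\emph{invariant} if $\Lambda_tE=E$ for all $t\ge0$. It is \emph{minimal} if it is
nonempty, compact and invariant and no proper subset has these three properties.
All fibres of a minimal set are nonempty, because the base is minimal. If one of
them is a single point, the set is an \emph{almost $1$-cover} of the base. The
$C^1$ norm of a map $G$ on an open subset of $X$ is $\sup\|G\|+\sup\|DG\|$.

Fort's theorem \cite{Fo}, applied to the upper semicontinuous map
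$\theta\mapsto E(\theta)$, reads as follows.

\begin{lemma}\label{fort}
Let $E\subset X\times\Theta$ be compact, with nonempty fibres. Let $\Theta_E$ be
the set of $\theta$ such that, whenever $\theta_n\to\theta$, each
$x\in E(\theta)$ is a limit of points $x_n\in E(\theta_n)$. Then $\Theta_E$ is
residual in $\Theta$.
\end{lemma}

\subsection{Assumptions}

Let $N\in\mathbb N\cup\{\infty\}$, and call an integer $i$ \emph{admissible} if
$1\le i\le N$. For each admissible $i$ we are given a $k_i$-cone $C_i$, where
$1\le k_1<k_2<\cdots$ and $\{0\}=C_0\subset C_1\subset C_2\subset\cdots$. If $N$
is finite, then $C_N=X$.

Let $\Lambda_t(x,\theta)=(\phi(t,x,\theta),\theta\cdot t)$ be a skew-product
semiflow on an open set $\cU_0\subset X\times\Theta$, of class $C^1$ in $x$. For
$t\in[\frac12,1]$ and $x,y\in\cU_0(\theta)$ we are given a bounded linear
operator $T=T(t,x,y,\theta)$ on $X$ with
\begin{equation}\label{difference}
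T(t,x,y,\theta)(x-y)=\phi(t,x,\theta)-\phi(t,y,\theta).
\end{equation}
The following conditions refer to all such $(t,x,y,\theta)$ and all admissible
$i$.

\begin{itemize}
\item[\textbf{(H1)}] $T$ is continuous in $(t,x,y,\theta)$ for the operator norm.
\item[\textbf{(H2)}] $T$ is compact.
\item[\textbf{(H3)}] $T$ is injective.
\item[\textbf{(H4)}] Each $v\in C_i\setminus\{0\}$ has a neighborhood, which may
depend on $(t,x,y,\theta)$, that $T$ maps into $C_i\setminus\{0\}$. Moreover,
$TX\subset\bigcup_jC_j$.
\item[\textbf{(H5)}] There is a closed subspace $\cH$ of codimension $d$,
independent of $(t,x,y,\theta)$ and $i$, such that
$Tv\in(C_i\setminus C_{i-1})\cap\cH$ implies $v\notin C_i$.
\end{itemize}

\begin{remark}
Each condition follows from the one with the same label in \cite{Zh}. That paper
assumes in addition that $T$ is a cocycle, strongly continuous at $t=0$, that the
cones have interior, and that the base is almost periodic. We need none of this.
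As in \cite{Zh}, when (H5) is assumed, $\cH$ is part of the data on which the
constants below depend.
\end{remark}

\subsection{Main results}

The next five statements contain Theorem~2.3, Corollaries~2.4 and~2.5, and
Theorems~2.6 and~2.7 of \cite{Zh}, in that order.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}, and let $K_0\subset\cU_0$ be nonempty and compact. One
can choose an admissible $N_0$, a number $\epsilon_0>0$, bounded open
neighborhoods $\cV_0,\cW_0$ of $K_0$ with
$\overline{\cV_0}\subset\cW_0\subset\cU_0$, and $k_i$-cones $\cC_i$
$(1\le i\le N_0)$ with
\[
\cC_i\setminus\{0\}\subset\Int\cC_{i+1}\qquad(1\le i<N_0),
\]
so that the following holds, where $\cC_0=\{0\}$.

Let $\tL_t(x,\theta)=(\tphi(t,x,\theta),\theta\cdot t)$ be a skew-product
semiflow on $\cU_0$ such that $\tphi(t,\cdot,\theta)$ is $C^1$ on $\cW_0(\theta)$
for $t\in[\frac12,1]$, and
\begin{equation}\label{close}
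\sup_{\frac12\le t\le1,\ \theta\in\Theta}
\|\tphi(t,\cdot,\theta)-\phi(t,\cdot,\theta)\|_{C^1(\cW_0(\theta),X)}<\epsilon_0 .
\end{equation}
Let $(x,\theta)\ne(y,\theta)$ have forward $\tL$-trajectories in $\cV_0$, and put
$\Delta(t)=\tphi(t,x,\theta)-\tphi(t,y,\theta)$.
\begin{itemize}
\item[\rm(1)] Exactly one of the following is true for all sufficiently large $t$:
\begin{itemize}
\item[\rm(a)] $\Delta(t)=0$;
\item[\rm(b)] $\Delta(t)\notin\cC_{N_0}$, and $\Delta$ decays exponentially;
\item[\rm(c)] $\Delta(t)\in\Int\cC_i\setminus\cC_{i-1}$ for a fixed
$i\in\{1,\dots,N_0\}$.
\end{itemize}
\item[\rm(2)] If both trajectories extend to complete trajectories in $\cV_0$,
then {\rm(c)} holds, and there is $i'\in\{i,\dots,N_0\}$ with
$\Delta(t)\in\Int\cC_{i'}\setminus\cC_{i'-1}$ for all sufficiently negative $t$.
\item[\rm(3)] If {\rm(H5)} holds and $\Delta(t_0)\in\cC_{N_0}\setminus\{0\}$ for
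some $t_0\ge0$, then $\Delta(t)\notin\cH$ for all sufficiently large $t$.
\end{itemize}
\end{theorem}

In \cite{Zh} the set $K_0$ is invariant, and part (2) also requires precompact
negative semi-orbits and $\Delta(t)\nrightarrow0$ as $t\to-\infty$. The
remaining statements are made in the setting of Theorem~\ref{main}, and all
dynamical notions in them refer to $\tL$.

\begin{corollary}\label{cor-flow}
On a compact invariant set $E\subset\cV_0$, the semiflow extends uniquely to a
flow. The conclusion of Theorem~\ref{main}{\rm(2)} holds for any two distinct
points in one fibre of $E$.
\end{corollary}

\begin{corollary}\label{cor-embed}
Assume {\rm(H5)}, and let $E\subset\cV_0$ be compact and invariant. Suppose that
for any two distinct points in one fibre of $E$ there is $i\in\{1,\dots,N_0\}$
with $\Delta(t)\in\Int\cC_i\setminus\cC_{i-1}$ for all $t\in\RR$. Then the flow on
$E$ is topologically conjugate to a skew-product flow on a compact subset of
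$\RR^d\times\Theta$.
\end{corollary}

\begin{theorem}[Minimal sets]\label{cover}
Assume {\rm(H5)} with $d=1$. If $\cM\subset\cV_0$ is minimal, then $\cM(\theta)$
is a single point for all $\theta$ in an invariant residual subset of $\Theta$.
In particular, $\cM$ is an almost $1$-cover of the base.
\end{theorem}

\begin{theorem}[Limit sets]\label{limit}
Assume {\rm(H5)} with $d=1$. Let $(x_0,\theta_0)$ have a precompact positive
orbit whose $\omega$-limit set $\tO$ lies in $\cV_0$. Then $\tO$ contains at most
two minimal sets, and exactly one of the following cases occurs.
\begin{itemize}
\item[\rm(1)] $\tO$ is minimal.
\item[\rm(2)] $\tO$ contains just one minimal set $\cM_1$, and $\cM_1\ne\tO$.
The $\alpha$- and $\omega$-limit sets of each remaining point both contain
$\cM_1$.
\item[\rm(3)] $\tO$ contains two minimal sets $\cM_1,\cM_2$, and
$\cM_1\cup\cM_2\ne\tO$. Each of the two limit sets of each remaining point either
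contains both $\cM_1$ and $\cM_2$, or contains one and is disjoint from the other.
\end{itemize}
\end{theorem}

\section{Proofs of the main results}\label{sec:deduce}

\subsection{Proof of Theorem~\ref{main} and its corollaries}

Everything follows from the next proposition, which is proved in
Section~\ref{sec:proof}.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem~\ref{main}, one can choose
$N_0,\epsilon_0,\cV_0,\cW_0$ and cones $\cC_i$ of the kind described there, and a
time $T_0\ge1$, with the following property. Let $\tL$ satisfy \eqref{close}. Let
$\Delta$ be the difference of two trajectories over the same base orbit that stay
in $\cV_0$ during $[s,t]$, where $t\ge s+T_0$ and $\Delta(s)\ne0$. Then, for
$1\le i\le N_0$:
\begin{itemize}
\item[\rm(1)] if $\Delta(s)\in\cC_i$, then $\Delta(t)\in\Int\cC_i\setminus\{0\}$;
\item[\rm(2)] if $\|\Delta(s+1)\|\ge\frac12\|\Delta(s)\|$, then
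$\Delta(t)\in\cC_{N_0}\setminus\{0\}$;
\item[\rm(3)] if {\rm(H5)} holds and $\Delta(s)\in\cC_i\cap\cH$, then $i\ge2$ and
$\Delta(t)\in\cC_{i-1}\setminus\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Note that $\Delta$ is bounded, because $\cV_0$ is.

(1) The alternatives exclude one another, since $0$ belongs to every $\cC_j$. If
$\Delta$ vanishes at some time, we have (a). If $\Delta$ never enters
$\cC_{N_0}$, Proposition~\ref{prop}(2) gives
$\|\Delta(s+1)\|<\frac12\|\Delta(s)\|$ for all $s\ge0$, and we have (b).
Otherwise, let $i\ge1$ be the least index such that $\Delta$ enters $\cC_i$.
Then Proposition~\ref{prop}(1) gives (c).

(2) We have $\Delta(s)\ne0$ for $s\le0$. Since $\Delta$ is bounded, there are
arbitrarily negative $s$ with $\|\Delta(s+1)\|\ge\frac12\|\Delta(s)\|$. By
Proposition~\ref{prop}(2), $\Delta(t)\in\cC_{N_0}\setminus\{0\}$ for all
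$t\in\RR$, so (c) holds. Let $i'$ be the least index such that $\Delta$ visits
$\cC_{i'}$ at arbitrarily negative times. By Proposition~\ref{prop}(1),
$\Delta(t)\in\Int\cC_{i'}$ for all $t$, whence $i\le i'$. By the choice of $i'$,
we have $\Delta(t)\notin\cC_{i'-1}$ for all sufficiently negative $t$.

(3) Proposition~\ref{prop}(1) rules out (a) and (b), so (c) holds. If
$\Delta(s)\in\cH$ for some large $s$, Proposition~\ref{prop}(3) gives
$\Delta(s+T_0)\in\cC_{i-1}$, contrary to (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-flow}]
By invariance, every point of $E$ lies on a complete trajectory in $E$. Thus
Theorem~\ref{main}(2) applies to distinct points in one fibre, and their
trajectories never meet. Each $\tL_t|_E$ is therefore a continuous bijection of a
compact set, hence a homeomorphism. The formula
$\tL_t=\tL_{t+n}\circ(\tL_n|_E)^{-1}$ for $t\ge-n$ defines the unique extension to
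a continuous flow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-embed}]
Let $\pi:X\to\RR^d$ be a bounded linear map with kernel $\cH$. By
Proposition~\ref{prop}(3), a difference that stays in
$\cC_i\setminus\cC_{i-1}$ never lies in $\cH$. Hence
$(x,\theta)\mapsto(\pi x,\theta)$ is injective on the compact set $E$. It is then
a homeomorphism onto its image, and it carries the flow on $E$ to a skew-product
flow.
\end{proof}

\subsection{Proofs of Theorems~\ref{cover} and~\ref{limit}}

Fix a bounded linear functional $q$ with kernel $\cH$. By
Corollary~\ref{cor-flow}, we have a flow on each compact invariant subset of
$\cV_0$.

\begin{proof}[Proof of Theorem~\ref{cover}]
The residual set $\Theta_{\cM}$ of Lemma~\ref{fort} is invariant, because the
flow acts on $\cM$ by fibre-preserving homeomorphisms. Let $\cM_0$ be the part of
$\cM$ above $\Theta_{\cM}$. For points $p=(x,\theta)$ and $p'=(x',\theta)$ of
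$\cM_0$, write $\Delta(t)=\tphi(t,x',\theta)-\tphi(t,x,\theta)$.

Suppose that some fibre of $\cM_0$ has more than one point. By
Corollary~\ref{cor-flow}, there is a least $i\ge1$ such that $\Delta$ visits
$\cC_i$ for some such $p\ne p'$. By Proposition~\ref{prop}(3) and the minimality
of $i$, no nonzero $\Delta$ visits $\cC_i\cap\cH$. So if
$\Delta(s)\in\cC_i\setminus\{0\}$, then on $[s+T_0,\infty)$ the difference lies in
$\Int\cC_i$ and $q(\Delta)$ has a constant nonzero sign.

Write $p\prec p'$ if $\Delta(t)\in\cC_i$ and $q(\Delta(t))>0$ for all large $t$.
This relation is nonempty and invariant under the flow. It has no cycles, since
the differences around a cycle add up to zero. By the previous paragraph,
$p\prec p'$ if and only if
\[
\Delta(s)\in\Int\cC_i\quad\text{and}\quad q(\Delta(s+T_0))>0
\qquad\text{for some }s\ge0 .
\]
Hence the relation is open in the set of pairs lying in a common fibre of $\cM_0$.

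The set $O=\{p\in\cM_0: p\prec p'\text{ for some }p'\}$ is nonempty and
invariant. It is open in $\cM_0$, by the openness of $\prec$ and the definition
of $\Theta_{\cM}$. Every orbit in $\cM_0$ is dense in $\cM$ and so meets $O$.
Therefore $O=\cM_0$. A fibre of $\cM_0$ is thus covered by the open sets
$\{p:p\prec p'\}$, and by compactness finitely many points $p'$ suffice. Each of
these points precedes another of them. This produces a cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Suppose that $\tO$ contains three minimal sets $\cM_1,\cM_2,\cM_3$. By
Theorem~\ref{cover}, their fibres are single points along the whole orbit of some
$\theta^*$. Write $\cM_j(\theta^*)=\{x_j\}$. By Corollary~\ref{cor-flow} and
Theorem~\ref{main}(3), we may move $\theta^*$ forward so that the numbers
$q(x_j)$ are distinct. Label them so that $q(x_1)<q(x_2)<q(x_3)$.

The orbit of $(x_0,\theta_0)$ eventually stays in $\cV_0$, and after a time shift
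it always does. Take $y\in\cM_2(\theta_0)$ and put
$\Delta(t)=\tphi(t,x_0,\theta_0)-\tphi(t,y,\theta_0)$. For $j=1,3$ there are times
$t_n\to\infty$ with $\tL_{t_n}(x_0,\theta_0)\to(x_j,\theta^*)$. Along these times
$\tL_{t_n}(y,\theta_0)\to(x_2,\theta^*)$, because $\cM_2$ is compact and has only
this point above $\theta^*$. Thus $q(\Delta(t))$ has both a negative and a positive
limit point as $t\to\infty$. But by Theorem~\ref{main}(1) and (3), either it
tends to zero or it eventually has constant sign. This contradiction leaves at
most two minimal sets.

The rest is topological. The set $\tO$ is nonempty, compact, connected and
invariant. It contains a minimal set, and so do the $\alpha$- and $\omega$-limit
sets of each of its points. A compact invariant subset of $\tO$ that meets a
minimal set contains it. Finally, the connected set $\tO$ is not the union of two
distinct minimal sets. These facts give the three cases.
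\end{proof}

\section{Discussion and Further Remarks}\label{sec:discussion}

\noindent\textbf{(1) Origins of the ideas.}
The results are Zhou's. Reducing them to a statement like Proposition~\ref{prop}
is the strategy of \cite{Te,Zh}. We have also taken three steps from \cite{Zh}:
the Lipschitz estimate at the end of Section~\ref{sec:proof}, the finite covering
of a fibre in Theorem~\ref{cover}, and the use of the middle minimal set as a
barrier in Theorem~\ref{limit}. The last two belong to the circle of ideas of
\cite{SY1,SY2}.

Invariant cones for all products of a compact set of matrices are studied by
Avila, Bochi and Yoccoz \cite{ABY} and by Bochi and Gourmelon \cite{BG}.
Attractors in projective space and their stability under small errors go back to
Selgrade \cite{Se} and Conley \cite{Co}. The extremal argument in
Lemma~\ref{attract} is of Krein--Rutman type \cite{KR}. Passing to a minimal
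compact counterexample, as in Lemma~\ref{baire}, is a device from hyperbolic
dynamics; see \cite{PS}. We have not had access to the thesis \cite{Te}, and our
description of it follows \cite{Zh}.

\medskip
\noindent\textbf{(2) The role of Baire's theorem.}
Condition (H4) does not say that $T$ maps $C_i\setminus\{0\}$ into $\Int C_i$, and
its neighborhoods need not be uniform in $T$. Lemma~\ref{baire} is there only to
handle this. If every $T$ does map $C_i\setminus\{0\}$ into $\Int C_i$, as happens
in finite dimensions, then that lemma is immediate from Lemma~\ref{test}(2),
because $R(\Sigma)$ contains no nonzero interior point of the cone.

\medskip
\noindent\textbf{(3) Scope.}
Inequality \eqref{domination} below is the form of exponential separation that
the problem needs, and we prove it in full. We do not obtain invariant bundles or
an explicit value of $\epsilon_0$. The applications to parabolic and tridiagonal
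systems in \cite[Section~4]{Zh} use only the statements of the abstract theorems,
so they carry over unchanged.

\section{Proof of Proposition~\ref{prop}}\label{sec:proof}

In the first two subsections, $C$ is a $k$-cone with $k\ge1$. We let $\Sigma$ be
any nonempty norm-compact set of compact injective operators on $X$ such that
\begin{equation}\label{positive}
\text{each $A\in\Sigma$ maps some neighborhood of each $v\in C\setminus\{0\}$ into
$C\setminus\{0\}$.}
\end{equation}
Fix a $k$-dimensional subspace $V\subset C$. Let $\cY$ be the family of closed
subspaces of codimension $k$ that meet $C$ only at $0$. This family is nonempty.
Indeed, if $Y$ is any subspace of codimension $k$ with $Y\cap C=\{0\}$, closed or
not, then $\overline{A^{-1}Y}$ has codimension at most $k$ and meets $C$ only at
$0$, by \eqref{positive}. Since $V\subset C$, the codimension is exactly $k$. For
the same reasons,
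\begin{equation}\label{split}
A^{-1}Y\in\cY,\qquad X=V\oplus Y=AV\oplus Y\qquad(A\in\Sigma,\ Y\in\cY).
\end{equation}
Fix $X_0\in\cY$.

Let $\Gamma\subset\Sigma$ be compact. A \emph{word} in $\Gamma$ of length $n\ge0$
is a product $w=A_{n-1}\cdots A_0$ with all $A_j\in\Gamma$. Put
\[
R(\Gamma)=\overline{\bigcup\nolimits_{w}w^{-1}X_0},
\]
the union being over all words in $\Gamma$. This closed set contains $X_0$ and is
stable under scalar multiplication. We call $\Gamma$ \emph{separating} if
$R(\Gamma)\cap C=\{0\}$.

An \emph{$\epsilon$-chain} of $\Gamma$ is a finite or infinite sequence
$u_0,u_1,\dots$ in $X$ with $\|u_{n+1}-A_nu_n\|\le\epsilon\|u_n\|$ for some
$A_n\in\Gamma$. An \emph{orbit} is a $0$-chain. With
$M=1+\max_{A\in\Sigma}\|A\|$ and $\epsilon\le1$, induction gives
$\|u_n\|\le M^n\|u_0\|$ and
\begin{equation}\label{error}
\|u_n-A_{n-1}\cdots A_0u_0\|\le nM^n\epsilon\|u_0\|.
\end{equation}

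\subsection{An attracting set of directions}

\begin{lemma}\label{attract}
Let $\Gamma\ne\emptyset$ be separating, and put $R=R(\Gamma)$. There is a compact
set $D=-D\subset S\cap\Gamma C$ that contains the unit sphere of a $k$-dimensional
subspace and has the following property. For all $\eta,\delta>0$ there are
$m\ge1$ and $\epsilon>0$ such that every $\epsilon$-chain of $\Gamma$ with
$u_0\ne0$ and $\dist(\hat u_0,R)\ge\eta$ satisfies
\[
u_n\notin X_0\quad(n\ge0),\qquad\dist(\hat u_n,D)<\delta\quad(n\ge m).
\]
\end{lemma}

\begin{proof}
Every compact subset of $C\setminus\{0\}$ has positive distance from $R$. All
words and orbits in this proof are those of $\Gamma$.

\medskip
\noindent\textbf{Step 1. A lower bound on growth.}
Let $\lambda=\dist(\Gamma(V\cap S),R)>0$. Take $A\in\Gamma$ and a subspace
$Y=w^{-1}X_0\subset R$. By \eqref{split}, any $x$ can be written as $v+y$ with
$v\in V$ and $y\in A^{-1}Y$. Hence
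\[
\dist(Ax,Y)=\dist(Av,Y)\ge\lambda\|v\|\ge\lambda\dist(x,A^{-1}Y).
\]
Iterating, we obtain for every word $w$ of length $n$
\begin{equation}\label{growth}
\|wx\|\ge\dist(wx,X_0)\ge\lambda^n\dist(x,R).
\end{equation}

\noindent\textbf{Step 2. A compact absorbing set.}
The set $\{Ax:A\in\Gamma,\ \|x\|\le2/\lambda\}$ is precompact, since $\Gamma$ is a
compact set of compact operators. Intersect its closure with $C\cap S$, add
$V\cap S$, and call the resulting compact set $K$. Consider an orbit in
$C\setminus\{0\}$. If $\|u_n\|\ge\frac\lambda2\|u_{n-1}\|$, then $\hat u_n\in K$.
So if none of $\hat u_1,\dots,\hat u_n$ lies in $K$, then
$\|u_n\|\le(\lambda/2)^n\|u_0\|$, and \eqref{growth} gives
$\dist(\hat u_0,R)\le2^{-n}$. Thus the directions of every infinite orbit in
$C\setminus\{0\}$ visit $K$, and they return to $K$ in uniformly bounded time.

Let $G\subset C\cap S$ be the set of directions of all $wu$, where $u\in K$ and
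$w$ is a word. Words of bounded length suffice to produce $G$, so $G$ is compact.
The directions of every infinite orbit in $C\setminus\{0\}$ enter $G$ and stay
there. Define
\[
D=\{\widehat{Au}:A\in\Gamma,\ u\in G\}.
\]
This set is compact and symmetric, lies in $S\cap\Gamma C$, and contains
$S\cap AV$ for $A\in\Gamma$.

\medskip
\noindent\textbf{Step 3. Orbits in $R$ are dominated.}
A \emph{pair} consists of two orbits $(u_n)$ and $(y_n)$ generated by the same
operators $A_n$, with $\hat u_0\in G$ and $y_n\in R$ for all $n$. Put
$r_n=\|y_n\|/\|u_n\|$. A tail of a pair is a pair, and so is $(u_n,sy_n)$ for
$s\in\RR$. Since $\Gamma$, $G$ and the operators are compact and $R$ is closed, a
diagonal argument gives the following.
\begin{itemize}
\item[$(*)$] Take a sequence of pairs with $\|u_0\|=1$ and $r_0$ bounded, whose
lengths are infinite or tend to infinity. After the term $n=0$ is deleted, a
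subsequence converges termwise to an infinite pair.
\end{itemize}

We claim that $\inf_nr_n=0$ for every infinite pair. Let $\sigma$ be the supremum
of $\inf_nr_n$ over the infinite pairs with $u_0+y_0\in C$. For such a pair,
$u_n+y_n$ is an orbit in $C$, and it is nonzero because $u_n\notin R$. Its
direction therefore lies in $G$ for large $n$. With $\kappa=\dist(G,R)>0$, we
then have
\[
\kappa\|u_n+y_n\|\le\dist(u_n+y_n,R)\le\|u_n\|,
\qquad\text{so that}\qquad r_n\le1+1/\kappa .
\]
Hence $\sigma<\infty$. Passing to a tail does not decrease $\inf_nr_n$, so there
is a maximizing sequence of pairs with $r_0\le1+1/\kappa$. By $(*)$ and the
closedness of $C$, some pair attains $\sigma$. For this pair, \eqref{positive}
gives $u_1+(1+s)y_1\in C$ for small $s>0$. The pair $(u_n,(1+s)y_n)_{n\ge1}$ shows
that $(1+s)\sigma\le\sigma$, so $\sigma=0$. For an arbitrary infinite pair,
\eqref{positive} gives $u_1+sy_1\in C$ for small $s>0$, and the claim follows.

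Next, there is $\ell$ such that every pair defined for $0\le n\le\ell$ has
$r_n\le r_0/2$ for some $n\in\{1,\dots,\ell\}$. Otherwise we could scale the
counterexamples to $\|u_0\|=r_0=1$, and $(*)$ would give an infinite pair with all
$r_n\ge\frac12$. Also $r_{n+1}\le Lr_n$ for a constant $L\ge1$, because $\|Au\|$ is
bounded below on $\Gamma\times G$. Applying these two facts to successive tails,
we find that every pair satisfies
\begin{equation}\label{domination}
r_n\le L^{\ell}\,2^{-\lfloor n/\ell\rfloor}r_0 .
\end{equation}

\noindent\textbf{Step 4. Attraction of chains.}
We may decrease $\eta$ and $\delta$ so that $\eta+\delta\le\dist(D,R)$. Let
$x\in S$ satisfy $\dist(x,R)\ge\eta$, and let $w$ be a word of length $n\ge1$.
Write $x=v+y$ with $v\in V$ and $y\in w^{-1}X_0$. Then $\|v\|\ge\eta$, and the
orbits of $v$ and $y$ along $w$ form a pair with $r_0\le1+1/\eta$. The direction
of $wv$ lies in $D$. By \eqref{angle} and \eqref{domination}, there is $m$,
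independent of $x$ and $w$, such that
\[
\dist(\widehat{wx},D)\le2r_n<\delta/2\qquad\text{if }n\ge m .
\]
Now take an $\epsilon$-chain with $u_0=x$. For $n\le2m$, the error \eqref{error}
is as small as we like compared with the lower bound $\lambda^n\eta$ in
\eqref{growth}, provided that $\epsilon$ is small. We can therefore fix $\epsilon$
so that $u_n\notin X_0$ for $n\le2m$ and $\dist(\hat u_n,D)<\delta$ for
$m\le n\le2m$. In particular $\dist(\hat u_m,R)\ge\eta$. Restarting the chain at
the times $m,2m,\dots$ finishes the proof.
\end{proof}

\subsection{The set \texorpdfstring{$\Sigma$}{Sigma} is separating}

It is enough to test separation on the compact set
$K_*=\Sigma(V\cap S)\subset C\setminus\{0\}$.

\begin{lemma}\label{test}
\begin{itemize}
\item[\rm(1)] Let $F$ be the closure of the union of a nonempty subfamily of
$\cY$. If $F\cap K_*=\emptyset$, then $F\cap\Sigma C=\{0\}$.
\item[\rm(2)] If $\Gamma\subset\Sigma$ is compact and
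$R(\Gamma)\cap K_*=\emptyset$, then $\Gamma$ is separating.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\beta=\dist(K_*,F)>0$, and take $A\in\Sigma$ and $u\in C\setminus\{0\}$.
Choose $b>0$ such that $A(u-v)\in C\setminus\{0\}$ whenever $\|v\|<b$. For $Y$ in
the subfamily, \eqref{split} gives $v\in V$ with $A(u-v)\in Y$. Necessarily
$\|v\|\ge b$, so $\dist(Au,Y)=\dist(Av,Y)\ge\beta b$. This bound does not depend
on $Y$, and hence $Au\notin F$.

(2) Suppose that $0\ne x\in R(\Gamma)\cap C$. There are $x_j\to x$ and words $w_j$
with $w_jx_j\in X_0$. Since $x\notin X_0$, the words have positive length for
large $j$. Let $A_j$ be the factor of $w_j$ that acts first, and pass to a
subsequence with $A_j\to A$. Then $A_jx_j\in R(\Gamma)$, so $Ax$ is a nonzero
point of $R(\Gamma)\cap\Sigma C$. This contradicts (1).
\end{proof}

\begin{lemma}\label{baire}
The set $\Sigma$ is separating.
\end{lemma}

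\begin{proof}
Call a compact subset of $\Sigma$ \emph{bad} if it is not separating, and suppose
that $\Sigma$ is bad. Bad sets are nonempty, since $R(\emptyset)=X_0$.

\medskip
\noindent\textbf{Step 1. There is a minimal bad set.}
Let $\Gamma\ne\emptyset$ be separating. By Lemma~\ref{attract}, there are
$\epsilon>0$ and a neighborhood of $K_*$ from which no $\epsilon$-chain of
$\Gamma$ reaches $X_0$. If a compact set $\Gamma'\subset\Sigma$ lies within
distance $\epsilon$ of $\Gamma$, its orbits are $\epsilon$-chains of $\Gamma$.
Hence $R(\Gamma')\cap K_*=\emptyset$, and $\Gamma'$ is separating by
Lemma~\ref{test}(2).

Now consider a family of bad sets totally ordered by inclusion. Its intersection
is nonempty, and every neighborhood of the intersection contains a member of the
family. By the previous paragraph, the intersection is bad. Zorn's lemma yields a
minimal bad set, which we denote by $\Gamma$ from now on.

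\medskip
\noindent\textbf{Step 2. Condition \eqref{positive} is uniform on an open part of
$\Gamma$.}
For integers $n>1/\dist(0,K_*)$, the sets
\[
\{A\in\Gamma: Ax\in C\text{ whenever }\dist(x,K_*)<1/n\}
\]
are closed. They cover $\Gamma$, by \eqref{positive} and the compactness of $K_*$.
By Baire's theorem, one of them contains a nonempty relatively open set
$U\subset\Gamma$. For $A\in U$ and $Y\in\cY$, injectivity of $A$ shows that
$A^{-1}Y$ has distance at least $1/n$ from $K_*$. Let $F$ be the closure of the
union of $X_0$ and all these subspaces $A^{-1}Y$. Lemma~\ref{test}(1) gives
\begin{equation}\label{F}
F\cap\Sigma C=\{0\}.
\end{equation}

\noindent\textbf{Step 3. Contradiction.}
The compact set $\Gamma'=\Gamma\setminus U$ is separating, by the minimality of
$\Gamma$. Since $\Gamma$ is bad, Lemma~\ref{test}(2) provides $x_j\to x\in K_*$
and words $w_j$ in $\Gamma$ with $w_jx_j\in X_0$. Let $w_j'$ be the part of $w_j$
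that acts before the first factor from $U$, and let $w_j'=w_j$ if there is no such
factor. Then $w_j'$ is a word in $\Gamma'$, and $w_j'x_j\in F$.

If the lengths of the $w_j'$ are bounded along a subsequence, a further
subsequence of $w_j'x_j$ converges to $w'x$ for some word $w'$. This is a nonzero
point of $F\cap\Sigma C$. If the lengths tend to infinity, we apply
Lemma~\ref{attract} to $\Gamma'$, noting that $x\notin R(\Gamma')$. The directions
of $w_j'x_j$ lie in $F$ and approach a compact subset of $S\cap\Sigma C$, which
must therefore meet $F$. Both cases contradict \eqref{F}.
\end{proof}

\subsection{Construction of the cones and end of the proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take
\[
\Sigma=\{T(\mu,x,y,\theta):\tfrac12\le\mu\le1,\ \theta\in\Theta,\
x,y\in K_0(\theta)\}.
\]
By (H1)--(H4), the preceding subsections apply to $\Sigma$ and each $C_i$. Let
$R_i=R(\Sigma)$ and $D_i$ be the sets that Lemmas~\ref{baire} and~\ref{attract}
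provide for $C_i$, and put $R_0=X$. Thus $R_i\cap C_i=\{0\}$ for all $i\ge0$. Set
\[
\rho_i(x)=\dist(x,R_i),\qquad B_i=D_1\cup\dots\cup D_i\subset S\cap\Sigma C_i .
\]

\noindent\textbf{Step 1. The cones.}
Let $Q$ be the intersection of $S$ with the closure of
$\{Ax:A\in\Sigma,\ \|x\|\le4\}$, and let $Q'=\{\widehat{Au}:A\in\Sigma,\ u\in Q\}$.
Both sets are compact. By (H4), $Q'\subset\bigcup_jC_j$, so the open sets
$X\setminus R_j$ cover $Q'$. Choose an admissible $N_0$ such that the sets with
$j\le N_0$ already cover it.

For $1\le i\le N_0$, each of the following $1$-Lipschitz functions is positive on
the compact set indicated, the last one under (H5):
\begin{equation}\label{three}
\rho_i\ \text{ on }B_i,\qquad
\max_{1\le j\le N_0}\rho_j\ \text{ on }Q',\qquad
\max\{\rho_{i-1},\dist(\cdot,\cH)\}\ \text{ on }B_i .
\end{equation}
For the last one, note that (H4) and (H5) give
$\Sigma C_i\cap\cH\subset C_{i-1}$. Let $2\eta>0$ be a common lower bound for these
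functions. Put $\delta=\eta/N_0$ and
\[
\cC_i=\{0\}\cup\{x\ne0:\dist(\hat x,B_i)\le i\delta\},\qquad1\le i\le N_0 .
\]
Since $i\delta\le\eta$, we obtain
\begin{equation}\label{margin}
\rho_i\ge\eta\ \text{ on }\cC_i\cap S,\qquad\text{and, under (H5),}\qquad
\rho_{i-1}\ge\eta\ \text{ on }\cC_i\cap S\cap\cH .
\end{equation}
The set $\cC_i$ is closed and stable under scalar multiplication. It contains a
$k_i$-dimensional subspace. It meets $R_i$, which contains a subspace of
codimension $k_i$, only at $0$. So it is a $k_i$-cone. The inclusion
$\cC_i\setminus\{0\}\subset\Int\cC_{i+1}$ is clear from the definition.

\medskip
\noindent\textbf{Step 2. Chains.}
By Lemma~\ref{attract}, there are $m$ and $\epsilon\le\frac14$ such that every
$\epsilon$-chain of $\Sigma$ with $u_0\ne0$ satisfies, for $1\le j\le N_0$,
\begin{equation}\label{entry}
\rho_j(\hat u_0)\ge\eta\quad\Longrightarrow\quad
u_n\in\Int\cC_j\setminus\{0\}\ \text{ for }n\ge m .
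\end{equation}
In view of \eqref{margin}, if $u_0\in\cC_i$, then $u_n\in\Int\cC_i\setminus\{0\}$
for $n\ge m$. If (H5) holds and $u_0\in\cC_i\cap\cH$, then $i\ge2$, because
$\rho_0=0$, and $u_n\in\cC_{i-1}\setminus\{0\}$ for $n\ge m$.

Suppose instead that $\|u_0\|=1$ and $\|u_1\|\ge\frac12$. Then
$\|A_0u_0\|\ge\frac14$, so the direction of $A_0u_0$ lies in $Q$. The vector
$A_1A_0u_0$ therefore has its direction in $Q'$, and its norm is at least
$\frac14\min_{A\in\Sigma,\,u\in Q}\|Au\|>0$. By \eqref{error} and \eqref{angle},
we can decrease $\epsilon$ so that in this situation $u_2\ne0$ and
$\dist(\hat u_2,Q')\le\eta$. Then $\rho_j(\hat u_2)\ge\eta$ for some $j\le N_0$, by
\eqref{three}. Now \eqref{entry} gives $u_n\in\cC_{N_0}\setminus\{0\}$ for
$n\ge m+2$.

\medskip
\noindent\textbf{Step 3. Perturbed differences are chains.}
Let $\cV_0$ and $\cW_0$ be the open $a$- and $2a$-neighborhoods of $K_0$. By (H1)
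and the compactness of $K_0$, we can choose $a\le1$ so small that
$\cW_0\subset\cU_0$ and
\[
\dist(T(\mu,x,y,\theta),\Sigma)<\epsilon/2
\qquad\text{for }\mu\in[\tfrac12,1],\ x,y\in\cV_0(\theta).
\]
Put $\epsilon_0=a\epsilon/4$, assume \eqref{close}, and let
$g=\tphi(\mu,\cdot,\theta)-\phi(\mu,\cdot,\theta)$. For $x,y\in\cV_0(\theta)$ we
have
\[
\|g(x)-g(y)\|\le(2\epsilon_0/a)\|x-y\|=(\epsilon/2)\|x-y\|.
\]
If $\|x-y\|<a$, this follows from the mean value inequality on the segment
$[x,y]\subset\cW_0(\theta)$. Otherwise it follows from $\sup\|g\|<\epsilon_0$.
Together with \eqref{difference}, these bounds give $A\in\Sigma$ with
\[
\|\tphi(\mu,x,\theta)-\tphi(\mu,y,\theta)-A(x-y)\|\le\epsilon\|x-y\|.
\]
Thus $\Delta$, sampled with time steps in $[\frac12,1]$, is an $\epsilon$-chain of
$\Sigma$.

Set $T_0=m+2$. If $t\ge s+T_0$, divide $[s,t]$ into a first step of length $1$
followed by $\lceil t-s-1\rceil$ equal steps. There are at least $m+2$ steps, all
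with lengths in $[\frac12,1]$. The three assertions of the proposition are now the
three conclusions of Step~2.
\end{proof}

\end{document}
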